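\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newproof{pf}{Proof}
\newdefinition{dfn}{Definition}[section]
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{frontmatter}
\title{Shortest paths and automorphisms of the bipartite graph planar algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Burstein, the automorphism group of a bipartite graph planar algebra is the semidirect product of its multiplication operators and its graph automorphism operators. We give a short proof, valid for finite and infinite graphs with multiple edges. An automorphism is read off from the matrix algebras on the shortest paths leaving a root, and a wheel-shaped tangle shows that these matrix algebras generate every loop.
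\end{abstract}
\end{frontmatter}

\section{Introduction}

Jones' planar algebras \cite{JonP} describe the standard invariant of a subfactor through an action of planar tangles. A basic example is the bipartite graph planar algebra (BGPA) $P_\Gamma$ of \cite{JonB}, whose elements are functions on the loops of a graph $\Gamma$. Every finite depth subfactor planar algebra embeds in a BGPA \cite{JP}.

Burstein \cite{Bur} constructed subfactor planar algebras as fixed points of groups acting on a BGPA, and determined which actions are available. His main theorem (\cite{Bur}, theorem 3.2 and the sentence following it) says that $\Aut P_\Gamma=E\rtimes A$, where $E$ comes from unitary changes of basis on the edges and $A$ from graph automorphisms that scale the spin vector. Brothier \cite{Bro} quotes this result in his study of fixed point planar algebras. For finite graphs, the same two operations appear in the correspondence between BGPA embeddings and module categories \cite{GMPPS}. Lim (\cite{Lim}, section 7) checks on generating tangles that changes of basis give automorphisms of more general graph planar algebras. The only proof we know of the full classification, including infinite graphs, is the original one.

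In that proof, the elements of $E$ and $A$ are shown to be automorphisms by choosing generators for the planar operad and computing the eigenspaces of the Temperley--Lieb elements. An arbitrary automorphism is then corrected three times: on the $0$-boxes, on the $1$-boxes, and finally on a phase that remains attached to each loop. This phase is identified with a character of the fundamental group, which is realized using free generators. Strong continuity carries the conclusion from loops to general elements.

We find the change of basis in one step. Once a root is chosen, each edge of a bipartite graph joins two consecutive levels of the distance function. Thus $\Gamma$ is itself a Bratteli diagram, in which every edge occurs exactly once. An automorphism of the corresponding matrix algebras gives one unitary for each pair of adjacent vertices, and there is no compatibility condition to check. These matrix algebras generate all loops, so no phase remains. The proof needs no generators for the operad, no Temperley--Lieb computation, no fundamental group and no operator topology. Beyond the definition of $P_\Gamma$ it uses two facts about full matrix algebras: their centers are the scalars, and their $*$-isomorphisms are implemented by unitaries.

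Several ingredients are borrowed. We obtain the permutation of the vertices essentially as in lemma 3.5 of \cite{Bur}, and include the argument. Reading a state sum as a contraction of tensors is standard (cf.\ \cite{JonP}). The passage from an isomorphism of towers to unitaries on edges is the familiar one for Bratteli diagrams \cite{Bra} in the path model of Ocneanu \cite{Ocn} and Sunder \cite{Sun}. The inputs of the wheel tangle are modelled on the usual generators of the fundamental group of a graph. Our contribution is to apply the path model to the shortest paths alone, and to observe that these suffice.

In section 2 we recall the definition of the BGPA. Section 3 contains the whole proof, which consists of two lemmas and the theorem. In section 4 we recover the characters of the fundamental group as a consequence, and revisit some graphs considered in \cite{Bur}.

\section{The bipartite graph planar algebra}

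We work under the hypotheses of \cite{Bur}. The graph $\Gamma$ is bipartite, with even and odd vertices, and has bounded degree. It may be infinite and may have multiple edges. The spin vector $\mu$ is a positive function on the vertices for which $\mu(v)/\mu(w)$ is bounded over adjacent pairs $v,w$. No eigenvector condition is imposed on $\mu$.

We write $pq$ for the concatenation of two paths and $\bar p$ for the reverse of $p$. A path of length zero is a vertex. Let $H_n(v,w)$ be the finite dimensional Hilbert space whose orthonormal basis is the set of paths of length $n$ from $v$ to $w$, and put $H(v,w)=H_1(v,w)$. Concatenation is extended bilinearly and reversal antilinearly. Splitting off the last edge of a path gives
\begin{equation}\label{split}
H_{n+1}(u,w)=\bigoplus_v H_n(u,v)\otimes H(v,w).
\end{equation}

The space $V_n^+$ (respectively $V_n^-$) of $P_\Gamma$ consists of the bounded functions on loops of length $2n$ based at an even (respectively odd) vertex. We identify a loop with its indicator function. The involution is $x^*(L)=\overline{x(\bar L)}$.

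A \textit{state} $s$ of a shaded tangle $T$ labels each region by a vertex, of the parity prescribed by the shading, and each strand by an edge joining the labels on its two sides. Reading counterclockwise from the distinguished regions, we get a loop $\partial s$ on the outer boundary and a loop $\partial_i s$ on the $i$th internal disk. The action of $T$ is defined by
\begin{equation}\label{statesum}
Z_T(x_1,\dots,x_k)=\sum_s c(s)\,x_1(\partial_1 s)\cdots x_k(\partial_k s)\;\partial s .
\end{equation}
To compute the weight $c(s)$, draw each disk as a box with half its strands on top, half on the bottom, and its distinguished region on the left. Then $c(s)$ is the product of $\mu(v)/\mu(w)$ over the local extrema of the strands, where $v$ labels the concave side and $w$ the convex side. In particular $c(s)$ is positive and depends only on the labels of the regions. Only finitely many states give a prescribed label to the distinguished boundary region.

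Every loop of length $2n$ is uniquely of the form $p\bar q$, where $p$ and $q$ are paths of length $n$ from some $v$ to some $w$. We regard it as the matrix unit sending $q$ to $p$ in the \textit{block}
$$B_n(v,w)=B(H_n(v,w)).$$
For fixed $n$ the blocks have bounded size, so $V_n^\pm$ consists of the norm bounded families of matrices, one from each block of the appropriate parity. Stacking boxes is matrix multiplication, and the involution is the adjoint. The minimal projections of $V_0^\pm$ are the vertices.

We need three more tangles, whose actions are immediate from (\ref{statesum}).
\begin{itemize}
\item[(a)] Placing the $0$-boxes $v$ and $w$ to the left and right of $x\in V_n^\pm$ gives the component $x_{vw}$ of $x$ in $B_n(v,w)$.
\item[(b)] Adding a vertical strand on the right gives $r(p\bar q)=\sum_e (pe)\overline{(qe)}$. So for $x\in B_n(u,v)$, the operator $r(x)_{uw}$ is $x\otimes 1$ on the summand of (\ref{split}) indexed by $v$, and is zero on the other summands.
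\item[(c)] Capping $x\in B_1(v,w)$ on the right gives $(\mu(w)/\mu(v))^2\,\Tr(x)\,v$.
\end{itemize}

\section{Automorphisms of BGPAs}

By an automorphism of $P_\Gamma$ we mean a family of linear bijections of the spaces $V_n^\pm$ commuting with the involution and with every $Z_T$.

\begin{dfn}
A \textit{symmetry} of $(\Gamma,\mu)$ is a permutation $\sigma$ of the vertices which preserves parity, the number of edges between any two vertices, and the ratio $\mu(v)/\mu(w)$ for adjacent $v,w$. A \textit{lift} of $\sigma$ is a family $U$ of unitaries $U_{vw}:H(v,w)\to H(\sigma v,\sigma w)$, indexed by ordered pairs of adjacent vertices, such that $U_{wv}\bar\xi=\overline{U_{vw}\xi}$.
\end{dfn}

When $\Gamma$ is connected, the condition on ratios says that $\sigma$ multiplies $\mu$ by a constant, as in \cite{Bur}. We also allow disconnected graphs, where the constant may depend on the component.

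To specify a lift, one chooses $U_{vw}$ freely for one ordering of each adjacent pair. We extend $U$ to all paths by $Uv=\sigma v$ and $U(e_1\cdots e_n)=(Ue_1)\cdots(Ue_n)$. This gives unitaries $H_n(v,w)\to H_n(\sigma v,\sigma w)$ which commute with reversal. Conjugating block by block defines a $*$-automorphism $\Ad U$ of each algebra $V_n^\pm$. Since
$$\Ad U(p\bar q)=(Up)\overline{(Uq)}=(Up)(U\bar q),$$
the map $\Ad U$ acts on a loop by applying $U$ to each of its edges.

\begin{dfn}
The \textit{multiplication operators} are the maps $\Ad U$ with $U$ a lift of the identity. Fix a numbering of the edges between each pair of adjacent vertices. The \textit{graph automorphism operator} of a symmetry $\sigma$ is $\Ad U$, where $U$ sends the $i$th edge from $v$ to $w$ to the $i$th edge from $\sigma v$ to $\sigma w$. We write $E$ and $A$ for these two sets of operators.
\end{dfn}

These are the operators of \cite{Bur}, definitions 3.1 and 3.2. The unitary of $V_1^+$ which specifies a multiplication operator there is the family of the $U_{vw}$ with $v$ even.

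\begin{lem}\label{lift}
If $U$ is a lift of a symmetry $\sigma$, then $\Ad U$ is an automorphism of $P_\Gamma$.
\end{lem}
\begin{pf}
Group the states in (\ref{statesum}) according to their labelling $f$ of the regions, so that $Z_T=\sum_f c(f)\,C_f$, where $C_f$ sums over the labels of the strands. The map $C_f$ sees only the component of each input in the tensor product of the spaces $H(v,w)$ which $f$ lists around its disk. Once $f$ is fixed, the strands are labelled independently of one another. Hence $C_f$ is a tensor product with one factor for each strand. For a strand between regions labelled $v$ and $w$, this factor is
\begin{itemize}
\item the identity map of $H(v,w)$, if it joins an internal disk to the outer boundary;
\item the pairing $\xi\otimes\bar\eta\mapsto\langle\xi,\eta\rangle$ on $H(v,w)\otimes H(w,v)$, if both ends are internal;
\item the vector $\sum_e e\otimes\bar e\in H(v,w)\otimes H(w,v)$, if both ends are on the outer boundary;
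\item the number $\dim H(v,w)$, if it is closed.
\end{itemize}
None of these changes when the edges are replaced by another orthonormal basis of $H(v,w)$. So $U$ carries each factor for $f$ to the corresponding factor for $\sigma f$, and
$$\Ad U\big(C_f(x_1,\dots,x_k)\big)=C_{\sigma f}\big(\Ad U(x_1),\dots,\Ad U(x_k)\big).$$
Also $c(\sigma f)=c(f)$, because $\sigma$ preserves spin ratios. Multiply by this weight and sum over $f$; the sum is finite in each block. We find that $\Ad U$ commutes with $Z_T$. \qed
\end{pf}

Now choose a root in each component of $\Gamma$. We write $o$ for the root of the component under discussion, and $d(v)$ for the distance from $o$ to $v$. Let
$$G_v=H_{d(v)}(o,v)\neq 0$$
be the span of the shortest paths from $o$ to $v$. We call $B(G_v)$ a \textit{geodesic block}. Write $v\to w$ if $v$ and $w$ are adjacent and $d(w)=d(v)+1$. As $\Gamma$ is bipartite, any adjacent $v,w$ satisfy exactly one of $v\to w$ and $w\to v$. For $w\ne o$, equation (\ref{split}) becomes
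\begin{equation}\label{geo}
G_w=\bigoplus_{v\to w}G_v\otimes H(v,w).
\end{equation}

\begin{lem}\label{wheel}
Every loop of positive length is a multiple of the output of a tangle whose inputs lie in geodesic blocks.
\end{lem}
\begin{pf}
Let $L=e_1\cdots e_m$, where $e_i$ runs from $v_{i-1}$ to $v_i$ and $v_m=v_0$. Choose shortest paths $p_i$ from $o$ to $v_i$, with $p_m=p_0$, and form the loops
$$y_i=p_{i-1}\,e_i\,\bar p_i .$$
If $v_{i-1}\to v_i$, then $p_{i-1}e_i$ and $p_i$ are both shortest paths, so $y_i\in B(G_{v_i})$. Otherwise $p_{i-1}$ and $p_i\bar e_i$ are both shortest paths, so $y_i\in B(G_{v_{i-1}})$.

Arrange $m$ internal disks counterclockwise in a ring. Join the $i$th disk to the next by $d(v_i)$ parallel strands, and to the outer boundary by a single spoke. The central region is distinguished for every internal disk, and is shaded according to the parity of $o$. On the outer boundary we distinguish the region just before the first spoke. Here is the case $m=4$, with thick lines standing for parallel strands.

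\begin{center}
\begin{tikzpicture}[scale=0.9]
\draw[dashed] (0,0) circle (2.7);
\draw[line width=2pt] (0,0) circle (1.4);
\foreach \k/\ang in {1/225,2/315,3/45,4/135}{
  \draw (\ang:1.4)--(\ang:2.7);
  \node at (\ang:3) {$e_{\k}$};
  \node[circle,draw,fill=white,inner sep=2pt] at (\ang:1.4) {$y_{\k}$};
  \node at (\ang:0.88) {$\star$};}
\foreach \k/\ang in {0/180,1/270,2/0,3/90}{
  \node at (\ang:1.7) {$p_{\k}$};
  \node at (\ang:2.38) {$v_{\k}$};}
\node at (0,0) {$o$};
\node at (180:2.9) {$\star$};
\end{tikzpicture}
\end{center}

Label the $i$th spoke by $e_i$, and the strands from the $i$th disk to the next by the edges of $p_i$, in order from the center outward. This is a state which reads $y_i$ on the $i$th disk and $L$ on the outer boundary. Every strand meets an internal disk, so no other state reads $y_1,\dots,y_m$. By (\ref{statesum}), the output on $y_1,\dots,y_m$ is $cL$ with $c>0$. \qed
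\end{pf}

\begin{thm}[Burstein]\label{main}
The automorphisms of $P_\Gamma$ are exactly the maps $\Ad U$, where $U$ is a lift of a symmetry. Each is uniquely a product $\beta\gamma$ with $\beta\in A$ and $\gamma\in E$, and $\Aut P_\Gamma=E\rtimes A$.
\end{thm}
\begin{pf}
The maps $\Ad U$ are automorphisms by lemma \ref{lift}. Conversely, let $\alpha$ be an automorphism. It permutes the minimal projections of $V_0^+$ and of $V_0^-$, and so induces a parity preserving permutation $\sigma$ of the vertices. By (a),
\begin{equation}\label{local}
\alpha(x)_{\sigma v,\sigma w}=\alpha(x_{vw}).
\end{equation}
Hence $\alpha$ restricts to a $*$-isomorphism of $B_n(v,w)$ onto $B_n(\sigma v,\sigma w)$, which is implemented by a unitary $H_n(v,w)\to H_n(\sigma v,\sigma w)$. Taking $n=1$, we see that $\sigma$ preserves numbers of edges and that $\alpha$ preserves $\Tr$ on $B_1(v,w)$. By (c), $\sigma$ then preserves spin ratios, so it is a symmetry.

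Put $G'_v=H_{d(v)}(\sigma o,\sigma v)$. Since $\sigma$ is a symmetry, (\ref{geo}) also holds with $G'$ in place of $G$ and $H(\sigma v,\sigma w)$ in place of $H(v,w)$. Choose unitaries $W_v:G_v\to G'_v$ implementing $\alpha$ on the geodesic blocks, with $W_o\,o=\sigma o$ at each root.

Let $v\to w$ and $x\in B(G_v)$. We have $\alpha(r(x)_{ow})=r(\alpha(x))_{\sigma o,\sigma w}$, which by (b) reads
$$W_w\,(x\otimes 1)\,W_w^*=W_vxW_v^*\otimes 1,$$
each tensor product being extended by zero to the other summands. The case $x=1$ shows that $W_w$ maps $G_v\otimes H(v,w)$ onto $G'_v\otimes H(\sigma v,\sigma w)$. The general case then shows that the unitary
$$(W_v^*\otimes 1)\,W_w:\;G_v\otimes H(v,w)\longrightarrow G_v\otimes H(\sigma v,\sigma w)$$
commutes with $x\otimes 1$ for every $x\in B(G_v)$. Its matrix entries with respect to the edge bases are therefore scalars, so it equals $1\otimes U_{vw}$ for a unitary $U_{vw}$. That is,
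\begin{equation}\label{step}
W_w=W_v\otimes U_{vw}\quad\text{on }G_v\otimes H(v,w).
\end{equation}

We have defined $U_{vw}$ for exactly one ordering of each adjacent pair, so these unitaries specify a lift $U$ of $\sigma$. By (\ref{geo}), (\ref{step}) and induction on $d(w)$, we have $U=W_w$ on every $G_w$. Thus the automorphisms $\alpha$ and $\Ad U$ agree on the geodesic blocks, as well as on the vertices. By lemma \ref{wheel} they agree on all loops, and hence on every block. Both satisfy (\ref{local}), so $\alpha=\Ad U$.

Finally, $\alpha\mapsto\sigma$ is a homomorphism from $\Aut P_\Gamma$ to the group of symmetries, and we have just shown that its kernel is $E$. Lifts which preserve the numbering of edges are closed under composition, so the graph automorphism operators give a splitting with image $A$. This proves the remaining assertions. \qed
\end{pf}

\section{Examples}

\subsection{Scalar multiplication operators}

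The geodesic blocks also show which lifts act trivially. If $\Ad U$ is the identity, then $\sigma$ is the identity and $U$ acts on each $G_w$ as a scalar $z_w$ in the unit circle $\mathbb T$. By (\ref{geo}) and reversal, $U_{vw}=z_w/z_v$ for all adjacent $v,w$. Conversely, a lift of this form acts as the scalar $z_w/z_v$ on every $H_n(v,w)$, so $\Ad U$ is the identity. Hence $E$ is the unitary group of $V_1^+$ modulo the families $(z_w/z_v)$.

Suppose that $\Gamma$ is connected, and let $\Gamma_0$ be the graph obtained by merging parallel edges. By theorem \ref{main}, the automorphisms fixing $V_1^\pm$ pointwise are the multiplication operators for which every $U_{vw}$ is scalar. These lifts are the $\mathbb T$-valued $1$-cochains on $\Gamma_0$, and those acting trivially are the coboundaries. The group they define is therefore
$$H^1(\Gamma_0;\mathbb T)=\mathrm{Hom}(\pi_1(\Gamma_0),\mathbb T).$$
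So lemma 3.7 of \cite{Bur}, the last step of the original classification, is here a corollary.

\subsection{Multiple edges, trees and the cube}

If $\Gamma$ consists of two vertices joined by $n\geq 1$ edges, the geodesic blocks are $\mathbb C$ and $M_n(\mathbb C)$, and $\Aut P_\Gamma=U(n)/\mathbb T$.

If $\Gamma$ is a tree, every geodesic block is one dimensional and so is fixed pointwise by $E$. By lemma \ref{wheel}, $E$ is trivial and $\Aut P_\Gamma=A$.

If $\Gamma$ is the cube with constant spin vector, the symmetries form the group $S_4$. There are twelve edges and eight vertices, so $E\cong\mathbb T^{12-8+1}$ and $\Aut P_\Gamma\cong\mathbb T^5\rtimes S_4$.

\end{document}
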